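# Shape Singularities, Tricriticality and Re-entrance of an Interface between Corrugated Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field model of Rascón and Parry for an Ising film between corrugated walls with opposing surface fields. For weak corrugation we prove that there are exactly four shape singularities and locate them in closed form. For arbitrary parameters we prove that the critical interface is out of phase with the walls, and that its fundamental harmonic has exponent θ = 1 − α. We also show that the critical line always ends: beyond an explicit amplitude the transition is first-order. For deep corrugation it ends at a tricritical point, where β = 1/4 and θ = 1/2, and the phase diagram is re-entrant.

---

An Ising film whose walls favour opposite phases contains an interface. This binds to one wall at low temperature and moves to the centre at a localisation transition [1]. Rascón and Parry (RP) [2] studied numerically how corrugation affects this transition in mean-field (MF) theory. They found a critical line and five shape regimes separated by four non-thermodynamic singularities. The Fourier coefficients of the profile showed two exponents, β = 1/2 and θ = 1. They also proposed that θ = 1 − α, with α the specific heat exponent, and gave a scaling law for the shift of the critical temperature.

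First-order behaviour is known in several related systems. These include planar films whose walls have first-order wetting [3], single corrugated walls [4], double wedges [5], and sinusoidal or patterned slits with liquid bridges [6]. Closest to our problem are the triple point found numerically for a fluid in a periodic field [7] and the thresholds proved for a forced Ginzburg–Landau energy in a singular limit [8]. To our knowledge, RP's findings have not been proved, and no first-order localisation has been reported for their model.

In this letter we prove RP's picture for weak corrugation, determine which features survive at all parameters, and show how the rest breaks down. Corrugation produces first-order localisation, tricriticality and re-entrance, although each wall alone shows critical wetting. All results concern global minima of RP's Hamiltonian, which we call ground states.

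The model is
$$H=\int d\mathbf r\,\Big[\tfrac{\Sigma}{2}(\nabla\ell)^2+W(\ell-z_w)+W(L_z+z_w-\ell)\Big],$$
with $W(\ell)=a_0(T-T_w)e^{-\kappa\ell}+b_0e^{-2\kappa\ell}$ and $z_w=\sqrt2\,a\sin qx$. Boundary conditions are periodic over any whole number of wavelengths. As in RP's Euler–Lagrange equation, no hard-wall constraint is added. Define
$$A=\sqrt2\,\kappa a,\qquad \mu=\frac{8b_0\kappa^2e^{-\kappa L_z}}{\Sigma q^2},\qquad c=\frac{a_0(T_w-T)}{4b_0}\,e^{\kappa L_z/2}.$$
Cooling increases $c$, and the planar film orders at $c=1$.

Put $s=qx-\pi/2$, $h=\kappa(\ell-L_z/2)$ and $u=h-A\cos s$. Up to constants, the energy between a crest and the next trough is
$$E[h]=\int_0^\pi\big[\tfrac12h'^2+\mu V(u)\big]ds,\qquad V(u)=\tfrac12(\cosh u-c)^2. \tag{1}$$
For $c\ge1$ the minima of $V$ lie at $\pm u_0$, where $\cosh u_0=c$. Minimisers of $E$ with free ends exist and obey
$$h''=\mu V'(u),\qquad h'(0)=h'(\pi)=0. \tag{2}$$
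Their stability operator $\mathcal L=-d^2/ds^2+\mu V''(u)$, with free ends, has lowest eigenvalue $\lambda\ge0$.

The energy is invariant under $h\to h^*(s)=-h(\pi-s)$. We call $h$ *symmetric* if $h=h^*$ and *ordered* otherwise. We write $h=\sum_{n\ge0}h_n\cos ns$ and use $\langle\cdot\rangle$ for averages over $[0,\pi]$. Throughout, $A,\mu>0$.

**Result 1.** *Every ground state depends only on $x$, is even about each crest and trough, and so has the period of the walls. It has at most three maxima per period, and its shape is one of those in the table below.*

Cut the film at all crests and troughs. Each half period, at each $y$, costs at least $\min E$, and repeated reflection of a minimiser attains this bound. A ground state therefore has no $y$-gradient and solves (2) on every half period. Uniqueness for the initial value problem makes it even about the cuts.

Distinct minimisers of $E$ do not meet, by a standard argument [9]. Their pointwise maximum and minimum are also minimisers, hence smooth, so at a meeting point both heights and slopes would agree. Applied to $h$ and $h^*$, this shows that ordered states have $h_0\neq0$.

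Differentiating (2), we find that $w=u'$ satisfies
$$\mathcal Lw=A\sin s,\qquad w(0)=w(\pi)=0. \tag{3}$$
Multiply by $w_-=\max(-w,0)$ and integrate. Since $\lambda\ge0$, we get $\int w_-\sin s\le0$, so $w\geq0$. At an interior zero (3) would give $w''<0$, which is impossible. Thus $u$ is strictly increasing.

The successive signs of $V'$ are $-+-+$ for $c>1$ and $-+$ otherwise. Since $\int h''=0$, the signs of $h''$ form a consecutive part of this sequence, of length at least two. With $h'=0$ at both ends, the possibilities are:

| Signs of $h''$ | Shape | RP regime |
|---|---|---|
| $-+$ | one maximum, in phase | I or V |
| $+-+$ or $-+-$ | two maxima | II |
| $+-$ | one maximum, out of phase | III |
| $-+-+$ | three maxima if $h'>0$ where $u=0$, otherwise in phase | IV or V |

This proves Result 1.

Three further facts will be needed. Firstly, for $c\le1$ the energy is strictly convex, so the ground state is unique and symmetric.

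Secondly, for $c\ge1$ the trial profile $u\equiv u_0$ gives $\min E\le\pi A^2/4$. By the Cauchy–Schwarz inequality, every ground state then has
$$u(\pi)-u(0)\le2A+\pi A/\sqrt2<5A. \tag{4}$$
Also $E-\pi A^2/4=\int[\frac12u'^2+\mu V-Au'\sin s]$, and $\frac12u'^2+\mu V\ge\sqrt\mu\,u'|c-\cosh u|$. A symmetric ground state with $P=u(\pi)$ must therefore obey
$$A\ge\frac{\sqrt\mu}{P}\int_0^P|c-\cosh u|\,du. \tag{5}$$
Convexity gives $|c-\cosh u|\ge(c-1)|1-u/u_0|$ for $u\geq0$. The mean of $|1-u/u_0|$ over any $[0,P]$ is at least $\sqrt2-1>1/3$. Hence
$$\text{all ground states are ordered for } c\ge1+3A/\sqrt\mu. \tag{6}$$

Thirdly, call a parameter point *critical* if a symmetric ground state has $\lambda=0$. Ground states are bounded locally uniformly in the parameters, and their limits are ground states. If ordered states tend to a symmetric one, then $h$ and $h^*$ are distinct solutions with the same limit, and the implicit function theorem forces $\lambda=0$. At a non-critical point of the phase boundary, a symmetric state therefore coexists with an ordered pair. The transition there is *first-order*.

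We now derive the sequence of shapes seen by RP. Let $I_n$ and $\mathbf L_0$ be the modified Bessel and Struve functions, and put
$$c_0=I_0(2A)/I_0(A).$$

**Result 2.** *For each $A_1$ there is an $\varepsilon>0$ with the following property. If $A\le A_1$ and $\mu A^2\le\varepsilon$, there is exactly one order–disorder transition, and it is continuous. On cooling, the shape passes through V, IV, III, II, I, changing exactly four times. The locations, with errors $O(\mu A^4)$, are:*

| Event | $c$ | $(c-1)/A^2$ as $A\to0$ |
|---|---|---|
| V → IV | $\mathbf L_0(2A)/[2\mathbf L_0(A)]$ | 1/3 |
| IV → III | $\cosh A$ | 1/2 |
| ordering | $c_0$ | 3/4 |
| III → II | $c_0\sinh A\,/\sqrt{2c_0\cosh A-c_0^2-1}$ | 25/32 |
| II → I | $c_0\cosh A$ | 5/4 |

*For given $A$ and $n$, and small enough $\mu$, the harmonic $h_n$ has β = 1/2 if $n$ is even and a jump in slope (θ = 1) if $n$ is odd.*

Suppose first that $c>\cosh10A$. If $u$ vanished somewhere, (4) would give $|u|<5A$. Then $V''=\cosh2u-c\cosh u<0$ throughout, contradicting $\lambda\ge0$. So $u$ has one sign, and the state is ordered and of type I. For $c\le1$ it is of type V.

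For the remaining range set
$$g=\mu A^2,\qquad c=1+A^2\tau,\qquad u=Av,$$
$$C(v)=\frac{\cosh Av-1}{A^2},\qquad \tilde V=\tfrac12(C-\tau)^2.$$
These functions are analytic also at $A=0$, and $0\le\tau\le C(10)$. Write $h/A=m+g\phi$ with $\langle\phi\rangle=0$. Since $V'(u)$ vanishes somewhere, (4) gives $|v|<15$ and $|m|<16$. Equation (2) implies
$$\phi''=\tilde V'(v)-\langle\tilde V'(v)\rangle,\qquad v=m+g\phi-\cos s,\qquad\phi'(0)=\phi'(\pi)=0,$$
so $\phi$ is uniformly bounded.

For small $g$ this is a contraction on a ball containing all ground states. Its solution is analytic in $(m,\tau,A,g)$, so the $O(g)$ terms below may be differentiated. Substitution in $E/(\pi A^2g)$ gives an even function of $m$. Up to a constant it is
$$f=\tfrac12I_0(2A)\Big[X-\frac{\tau-\tau_0}{c_0}\Big]^2+O(g),\qquad X=C(m),\quad \tau_0=\frac{c_0-1}{A^2}. \tag{7}$$
Being even, $f$ is analytic in $X$, with $f_{XX}>0$ and $f_{X\tau}<0$. Its minimiser on $X\ge0$ is zero up to a unique $\tau_c=\tau_0+O(g)$ and then grows with positive slope. On the ordered branch, $\cosh Am=c/c_0$ to leading order.

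To order the shape changes we use
$$\cosh A<c_0<\cosh2A/\cosh A. \tag{8}$$
The first inequality follows from
$$I_0(A)\cosh A=\langle\cosh(2A\cos^2\tfrac s2)\rangle<\langle\cosh(2A\cos\tfrac s2)\rangle=I_0(2A).$$
The second holds because $\cosh2z/\cosh z$ increases with $|z|$. Both gaps, divided by $A^2$, stay positive as $A\to0$.

On the symmetric branch,
$$\phi'(\tfrac\pi2)=\int_0^{\pi/2}C'(\cos s)\,[\tau-C(\cos s)]\,ds+O(g),$$
$$C(v(\pi))-\tau=C(1)-\tau+O(g).$$
Each has exactly one zero in $\tau$. The first zero is, to leading order, a weighted mean of $C(\cos s)$, so it precedes the second. By (8), the second precedes $\tau_c$. According to Result 1 these are V → IV and IV → III. The formula $\mathbf L_0(z)=\frac2\pi\int_0^{\pi/2}\sinh(z\cos s)\,ds$ gives the first entry of the table.

On the ordered branch with $m>0$,
$$\frac{C(v(\pi))-\tau}{\cosh Am}=\frac{\cosh A-c_0+\sinh A\tanh Am}{A^2}+O(g),$$
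$$v(0)=m-1+O(g).$$
Both increase strictly with $m$, and by (8) the first vanishes between $m=0$ and $m=1$. Moreover $u$ never reaches $-u_0$. Indeed $v(0)<0$ requires $m<2$, and then $C(v(0))-\tau\le C(1)-\tau_0+O(g)<0$. The two zeros are thus III → II and II → I, and $c=c_0\cosh Am$ gives the last two entries.

For the harmonics, symmetry makes $h_n$ odd in $h_0$ for even $n$ and even in $h_0$ for odd $n$. To first order in $\mu$, (2) gives
$$h_n=\frac{\mu}{n^2}\times\begin{cases}I_n(2A)\cosh2h_0-2cI_n(A)\cosh h_0,&n\text{ odd},\\ 2cI_n(A)\sinh h_0-I_n(2A)\sinh2h_0,&n\ge2\text{ even}.\end{cases}$$
At $c=c_0$ the coefficients of $h_0^2$ and $h_0$ are proportional to $2I_n(2A)-c_0I_n(A)$ and $I_n(2A)-c_0I_n(A)$ respectively. Both are positive because $I_n/I_0$ is increasing, as follows from $[z(I_n'I_0-I_nI_0')]'=n^2I_nI_0/z$. Since $h_0^2$ grows linearly below the transition, Result 2 is proved.

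RP's scaling law follows as well. The shift of the critical temperature is proportional to $A^2\tau_c(A,g)$, where $\tau_c(A,g)=\tau_c(0,g)+O(A^2)$ and $g\propto(a/q)^2$. For small $a$ it therefore has the form $a^2\Lambda(a/q)$.

We next remove all restrictions on the parameters. Let $U(\mu)$ be the positive root of
$$\sqrt\mu\,(U\cosh U-\sinh U)=U^2.$$
The series $(U\cosh U-\sinh U)/U^2=U/3+\cdots$ has positive coefficients, so the root is unique and $U<3/\sqrt\mu$.

**Result 3.** *At every critical point:*

*(a) The interface is out of phase with the walls.*

*(b) $A<u_0<U(\mu)$.*

*(c) Along the symmetric branch, $\partial\lambda/\partial A>0$. If the symmetric state is the only ground state, there is an integer $j\ge2$ such that, on any path crossing the critical surface transversally,*
$$\theta=1-\alpha=2\beta=\frac1{j-1}.$$
*Here θ is the exponent of $h_1$, whose singular amplitude never vanishes.*

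*Consequently, for $A\ge U(\mu)$, and in particular for $\mu A^2\ge9$, the film orders on cooling through a first-order transition.*

We work on $[\pi/2,\pi]$, where $u$ rises from $0$ to $P$. The zero mode $\psi$ is positive and even about $\pi/2$, so $\psi'$ vanishes at both ends. Hence $\psi''=\mu V''\psi$ must change sign. Now $V''=2\cosh^2u-c\cosh u-1$ changes sign at most once for $u>0$, and does so upwards. It follows that
$$V''(0)<0<V''(P),\qquad \psi'<0\ \text{ on }(\pi/2,\pi). \tag{9}$$
In particular $c>1$.

Multiply (3) by $\psi$ and integrate by parts. Using $w'(\pi/2)=0$ and $w'(\pi)=\mu V'(P)-A$, we obtain
$$A\int_{\pi/2}^\pi\psi\sin s\,ds=\psi(\pi)\,[A-\mu V'(P)].$$
By (9) the left side exceeds $A\psi(\pi)$. So $V'(P)<0$, which means $P<u_0$. The signs of $h''$ on $[0,\pi]$ are then $+-$, proving (a).

It follows that $P-A=h(\pi)>0$, so $A<u_0$. Since $c-\cosh u$ is positive and decreasing on $[0,u_0)$, Eq. (5) yields
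$$u_0>A\ge\sqrt\mu\,\big(\cosh u_0-u_0^{-1}\sinh u_0\big).$$
This proves (b). For $A\ge U$ there is thus no critical point, while by (6) a transition must occur. It is therefore first-order.

For (c), note that $\mathcal L$ is strictly positive on functions odd about $\pi/2$. The symmetric branch therefore continues analytically, and $\xi=\partial_Au$ solves
$$\mathcal L\xi=-\cos s,\qquad\xi(\pi/2)=\xi'(\pi)=0.$$
The argument used for $w$ gives $\xi>0$ in the interior. By first-order perturbation theory, $\partial_A\lambda$ has the sign of
$$J=\mu\int_{\pi/2}^{\pi}V'''(u)\,\xi\psi^2\,ds.$$
The factor $V'''=\sinh u\,(4\cosh u-c)$ need not be positive, so a comparison is required.

We claim that $\zeta=\xi/w$ is non-decreasing. The Wronskian $N=w\xi'-\xi w'=w^2\zeta'$ is non-negative at both ends and obeys
$$N'=w\sin s\,(A\zeta+\cot s).$$
Suppose $N<0$ on a maximal interval, at whose ends it vanishes. The bracket decreases on that interval, so $N'$ cannot pass from negative to positive. This is a contradiction, and the claim follows.

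Now let $D=\mu V''\psi^2-\psi'^2$. Then $D'=\mu V'''w\psi^2$, so $J=\int\zeta D'$. By (9), $D(\pi/2)<0<D(\pi)$. Either $D'>0$ throughout, in which case $J>0$, or $D'$ changes sign once, upwards, at an interior point $s_1$. In that case
$$J\ge\zeta(s_1)\,[D(\pi)-D(\pi/2)]>0.$$
Hence $\partial_A\lambda>0$.

Near the critical profile $u_c$, write $u=u_c+M\psi+\chi$ with $\chi\perp\psi$, and eliminate $\chi$ by the implicit function theorem. The reduced energy $e_0+rM^2+\cdots$ is analytic and even in $M$. To first order in the parameters $2r=\lambda\int_0^\pi\psi^2$, so $\partial_Ar>0$.

If $u_c$ is the only ground state, nearby ground states are described by this reduction. At criticality its leading term is then a positive multiple of $M^{2j}$, for some $j\ge2$. At distance $t$ on the ordered side, minimisation gives $h_0^2\sim M^2\sim t^{1/(j-1)}$ and a singular energy of order $t^{j/(j-1)}$. These are the stated β and α.

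Finally, differentiating (1) at fixed $u$ gives $\partial_AE=-\int h'\sin s=\pi h_1/2$. Therefore
$$\tfrac\pi2h_1=\partial_Ae_0+(\partial_Ar)M^2+O(M^4).$$
The first term is analytic and $\partial_Ar>0$. This completes the proof of Result 3.

Since $\mu A^2\propto(a/q)^2$, an arbitrarily small amplitude makes the transition first-order once the wavelength is long enough. RP's function Λ thus describes a critical line only over a bounded range of its argument.

For deep corrugation we can determine exactly how the critical line ends. Introduce
$$k=\tfrac{\pi^2}{4}\mu I_0(2A),\qquad\gamma=c/c_0.$$
At fixed amplitude and film width, these measure the wavelength and the temperature.

**Result 4.** *Fix $k_1>1/e$ and $\gamma_1>\sqrt e$. For all sufficiently large $A$, the phase boundary in $0<k\le k_1$, $0\le\gamma\le\gamma_1$ consists of a critical line and a first-order line. They meet at a single tricritical point, where β = 1/4 and θ = 1/2. As $A\to\infty$, the critical line and the tricritical point tend to*
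$$k=\frac{2\ln\gamma}{\gamma^2}\quad(1<\gamma<\sqrt e),\qquad\qquad(k_t,\gamma_t)=(1/e,\sqrt e). \tag{10}$$
*For fixed $k<1/e$ and large $A$, the film on cooling orders continuously, disorders at a first-order transition, and orders again at another first-order transition.*

We first reduce (1) to two variables. Let $\nu_i$ be the probability measure on $[0,\pi]$ proportional to $e^{iA\cos s}ds$, for $i=1,2$. Up to a constant, $\pi E/2$ equals
$$\mathcal E=\frac\pi4\int h'^2+k\big(R[h]+R[h^*]\big),\qquad R[h]=\frac14\int e^{-2h}d\nu_2-\gamma\int e^{-h}d\nu_1.$$
Below, $K$ denotes positive constants independent of $A$.

A ground state has $\mathcal E\le\mathcal E[0]\le k/2$. Since $V\ge0$ and $I_0(2A)/I_0(A)^2\sim\sqrt{\pi A}$, we have $R[h]+R[h^*]\ge-K\sqrt A$. Hence $\int h'^2\le K\sqrt A$, and
$$|h(s)-h(0)|\le K\sqrt\sigma,\qquad \sigma=s\sqrt A.$$
In the variable σ, both measures have density at most $Ke^{-2\sigma^2/\pi^2}$. It follows that $\int e^{-h}d\nu_1\le Ke^{-h(0)}$ and, by Jensen's inequality, $\int e^{-2h}d\nu_2\ge e^{-2h(0)}/K$. So $R[h]\ge e^{-2h(0)}/K-K$, and likewise for $h^*$.

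The inequality $\mathcal E\le k/2$ now bounds $\int h'^2$, $-h(0)$ and $h(\pi)$ from above. Ground states are therefore bounded in the Sobolev space $H^1$, uniformly in the window.

For small $k$, eliminate the non-constant part of $h$ as in (7). This gives $\mathcal E/k=(\cosh h_0-\gamma)^2+\text{const}+O(k)$, uniformly in $A$. The only transition in this part of the window is continuous, at $\gamma=1+O(k)$. We may now keep $k$ away from zero.

For $\varphi\in H^1$,
$$\Big|\int\varphi\,d\nu_i-\varphi(0)\Big|\le KA^{-1/4}\|\varphi'\|_2.$$
Thus $\mathcal E$ converges to the functional with point masses at $s=0$ in place of $\nu_i$. The convergence is uniform on bounded sets of complex profiles and parameters, so all derivatives converge too.

Write $h$ as the linear function with end values $M-p$ and $M+p$, plus a remainder χ vanishing at both ends. In the limit, χ enters only through $\frac\pi4\int\chi'^2$. For large $A$ it can therefore be eliminated by contraction. With $Y=\cosh M\ge1$, the reduced energy converges with all derivatives, up to a constant, to
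$$\Phi=G(p)+k(e^pY-\gamma)^2,\qquad G(p)=p^2-\tfrac k2e^{2p}. \tag{11}$$

We next minimise Φ. For $e^p<\gamma$ the optimal $Y$ exceeds 1 and $\Phi=G$. This is the ordered branch. For $e^p\ge\gamma$ the optimum is $Y=1$. On this symmetric branch $\Phi_{pp}=2+2ke^p(e^p-\gamma)>0$.

If $k\ge1/e$, then $G$ is decreasing and the minimiser is symmetric for all γ. If $k<1/e$, then $G$ has a local minimum $p_-$ and a local maximum $p_+$. These solve $2p=ke^{2p}$, with $0<p_-<\frac12<p_+$. Let $S(\gamma)$ be the minimum of Φ on the symmetric branch. There are three ranges of temperature.

- For $\gamma\le e^{p_-}$, $G$ decreases along the whole ordered branch, so the minimiser is symmetric.
- For $e^{p_-}<\gamma\le e^{p_+}$, we have $S=G(\ln\gamma)>G(p_-)$. The minimiser is ordered, with $Y=\gamma e^{-p_-}$. The onset is continuous and occurs on the line (10).
- For $\gamma>e^{p_+}$, we have $S'=-2k(e^p-\gamma)<0$ and $S\le G(\ln\gamma)\to-\infty$. So $S$ crosses $G(p_-)$ exactly once, at some $\gamma_f(k)$. There the minimiser jumps back to the symmetric branch.

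The number $\ln\gamma_f$ lies between $p_+$ and the point where $G$ returns to the value $G(p_-)$. Both lines therefore end at $(1/e,\sqrt e)$.

Near that point put $k=(1+\delta)/e$, $\gamma=e^{1/2+\eta}$ and $Y=e^\rho$. Count ρ and η as first order and δ as second order. We have
$$G(\tfrac12+z)=\text{const}-\delta(z+z^2)-\tfrac23(1+\delta)z^3+O(z^4).$$
Since $\Phi_{pp}=2$ at the point, $p$ can be eliminated. It equals $\frac12+\eta-\rho$ up to second order, and that correction changes Φ only at fourth order. Hence
$$\Phi=\text{const}+(\delta+2\eta^2)\rho-2\eta\rho^2+\tfrac23\rho^3+\text{(fourth order)}. \tag{12}$$

It remains to check that this diagram persists at finite $A$. By compactness it suffices to do so near each point.

- Off the two lines the minimiser is unique. Either $Y>1$ with positive Hessian, or $Y=1$ with $\Phi_Y>0$ and $\Phi_{pp}>0$.
- On the first-order line there are two such minimisers, and their energies cross at the non-zero rate $S'$.
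- On the critical line $\Phi_{pp}=2$, and the Hessian determinant is $4k\gamma^2(1-k\gamma^2)>0$. After $p$ is eliminated, $\Phi_Y$ changes with γ at the rate $-2k\gamma(1-k\gamma^2)\neq0$.
- At the junction, the coefficients $r_1,r_2$ of $\rho,\rho^2$ in (12) vanish. Their Jacobian with respect to $(\delta,\eta)$ is $-2$, and the cubic coefficient is positive.

The implicit function theorem carries each situation over to large $A$. In the last case there is exactly one nearby point with $r_1=r_2=0$. The transition is continuous for $r_2>0$ and first-order for $r_2<0$. As $\rho\simeq M^2/2$, this is a tricritical point with $j=3$, and Result 3 gives its exponents.

By (6), order returns at a still lower temperature. To show that this transition is first-order, we bound γ at critical points, for fixed $k$ and large $A$. We may assume $\gamma\ge1$. By (9) and Result 3, $c/2<\cosh P<c$.

Consider the part of $[\pi/2,\pi]$ where $c/4\le\cosh u\le c/2$. There $u$ changes by at least $\ln2$, while $-V'\ge c^2/10$ and $P-u\le2$. Since $|u''|\le A+\mu c^2$ and $w(\pi)=0$, we have $w^2\le4(A+\mu c^2)$ on this part. Since $h$ increases, $A(1+\cos s)\le P-u$, so $s-\pi/2\ge1$ there. Elsewhere on the interval $-V'\ge0$. Integrating (2) against $s-\pi/2$ gives
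$$P-A=-\mu\int_{\pi/2}^\pi(s-\tfrac\pi2)V'(u)\,ds\ \ge\ \frac{\mu c^2}{30\sqrt{A+\mu c^2}}.$$
The left side is less than $\ln2c-A\le\ln\gamma+K$. Because $\mu c^2$ is of order $\gamma^2\sqrt A$, the right side is at least $\gamma/K$. Critical points thus have bounded γ. Taking $\gamma_1$ above both this bound and $\gamma_f(k)$ completes the proof of Result 4.

Some remarks are in order. The re-entrance has a simple origin. An ordered interface binds to the protrusions of one wall. On cooling it pays to bend and bind to those of both walls, which restores the symmetry. At still lower temperatures, crossing the slit costs more than following one wall.

For small μ, Eq. (10) puts the tricritical amplitude at $A\sim\frac12\ln(1/\mu)$. The bound $U(\mu)$ has the same leading behaviour, so Result 3(b) is asymptotically sharp. Large $A$ also does not conflict with the square-gradient approximation. Any given $(A,\mu,c)$ is realised by taking $L_z$ large with $q\propto e^{-\kappa L_z/2}$. The slopes are then small and the interface stays far from both walls.

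Two questions remain open. We have proved θ = 1 − α within MF theory only, and RP's conjecture for the fluctuating interface is not settled here. At small and moderate amplitudes we know that the critical line ends, but have not excluded a critical end point in place of a tricritical point.

In summary, the four shape singularities found by RP are the complete set at weak corrugation. The out-of-phase critical profile and the energy-like singularity of the fundamental harmonic hold along the entire critical line. That line is bounded for every film width and wavelength, and for deep corrugation it gives way, at a tricritical point, to first-order and re-entrant localisation.

**References**

[1] A. O. Parry and R. Evans, Phys. Rev. Lett. **64**, 439 (1990); K. Binder, D. P. Landau and M. Müller, J. Stat. Phys. **110**, 1411 (2003).

[2] C. Rascón and A. O. Parry, *Interfacial structural changes and singularities in non-planar geometries*, Phys. Rev. Lett. **81**, 1267 (1998).

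[3] M. R. Swift, A. L. Owczarek and J. O. Indekeu, Europhys. Lett. **14**, 475 (1991).

[4] P. S. Swain and A. O. Parry, arXiv:cond-mat/9805172; C. Rascón, A. O. Parry and A. Sartori, arXiv:cond-mat/9902070; K. Rejmer and M. Napiórkowski, arXiv:cond-mat/0006043.

[5] M. Müller and K. Binder, arXiv:cond-mat/0305024.

[6] A. Malijevský and M. Pospíšil, arXiv:2411.11509; A. Malijevský, A. O. Parry and J. Janek, arXiv:2608.24755.

[7] R. L. C. Vink and A. J. Archer, arXiv:1109.6746.

[8] P. Smyrnelis, M. G. Clerc, M. Diaz-Zuniga and M. Kowalczyk, arXiv:2510.17291.

[9] J. Moser, Ann. Inst. H. Poincaré Anal. Non Linéaire **3**, 229 (1986).
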